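\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ph}{\mathfrak{S}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bfm}{\mathbf{m}}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title[Schatten-class properties by a Gaussian estimate]
{On Arsu's Schatten-class theorem for pseudo-differential operators.
A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Arsu's Schatten-class version of
the Calder\'on--Vaillancourt theorem. Both forms of Cordes' lemma needed for
it follow from one inequality for Gaussian symbols in dimension one, which
is proved by expanding an exponential in its Taylor series.
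\end{abstract}

\maketitle

\section{Introduction}

H.O. Cordes \cite{Cordes} and T. Kato \cite{Kato} proved the
Calder\'on--Vaillancourt theorem \cite{CV} by writing a pseudo-differential
operator as a superposition of phase space translates of one trace-class
operator. G. Arsu \cite{A1} carried their method over to the Schatten ideals
$\B_p$. He showed in particular that $a(x,D)\in\B_p$ as soon as the
derivatives $\partial_x^\alpha\partial_\xi^\beta a$ with
$|\alpha|,|\beta|\le[n/2]+1$ lie in $L^p(\R^{2n})$. His main theorem
\cite[Theorem 6.1]{A1} is finer. It allows fractional derivatives in separate
groups of variables and, with twice as many derivatives, it covers all the
$\tau$-quantizations, $\tau\in\R$, with continuous dependence on $\tau$.

The difficulty lies in Cordes' lemma, according to which a suitable product
of Bessel kernels is the symbol of a trace-class operator. Two versions are
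needed, one for $\tau=0$ and one for arbitrary $\tau$, and \cite{A1} quotes
both from \cite{Cordes}. The proof given in the sequel \cite{A2} uses a
Littlewood--Paley decomposition and estimates of the integral kernel in
fractional Sobolev norms. A later treatment \cite{A3} goes through modulation
spaces and an embedding theorem. The simplest argument we know, and the
closest to ours, is that of J. Derezi\'nski and M. Karczmarczyk
\cite[Section 15]{DK} for the Weyl case $\tau=1/2$. They write the Bessel
kernels as averages of Gaussians and use the trace norm of a Weyl-quantized
Gaussian, which is found by expressing that operator as a function of the
harmonic oscillator. This case does not yield the result with $[n/2]+1$
derivatives.

The purpose of this note is to prove the whole of Arsu's theorem, Cordes'
lemma included, from a single elementary inequality. If $h_r$ is the heat
kernel on the line, then
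\begin{equation}\label{key}
\|\Op_\tau(h_r\otimes h_s)\|_1\le\frac1{2\pi}
\Big(1+\frac{\tau^2}{4rs}\Big)^{1/4}
\Big(1+\frac{(1-\tau)^2}{4rs}\Big)^{1/4}.
\end{equation}
The proof consists of the Taylor series of the exponential and the triangle
inequality, and it also gives the continuity in $\tau$. For $\tau=0$ one of
the two factors equals $1$, which is why half as many derivatives suffice in
that case. We need no interpolation, no spectral theory of the oscillator,
no partition of unity and no information on the singularities of Bessel
kernels. Since \eqref{key} is applied coordinate by coordinate, the variables
may be grouped at will, and this makes the multiplier theorem in the appendix
of \cite{A1} unnecessary as well.

The general scheme remains that of Cordes, Kato and Arsu, and the reduction
to Gaussians is the idea of \cite{DK}. Lemma \ref{average} is known; we prove
it in order to be complete. Expanding a kernel into terms of rank one is also
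a classical device. Our contribution is the observation that this expansion
gives \eqref{key}, and with it both versions of Cordes' lemma at once.

Other methods can be found in \cite{Hwang} and \cite{Boul} for
$L^2$-boundedness, and in \cite{GH}, \cite{KST} and \cite{FL} for Schatten
classes. For $p=\infty$ and $\tau=1/2$, fewer derivatives are required in
\cite{Boul} than in \cite{A1} or here. The extensions to matrix-valued $\tau$
in \cite{A2}, \cite{A3} are not considered in this note.

\section{The $\tau$-quantization in the Schr\"odinger representation}

The scalar product $(\cdot,\cdot)$ of $L^2(\R^n)$ is antilinear in the first
argument, and $|e)(f|$ is the operator $u\mapsto(f,u)e$, of trace norm
$\|e\|\,\|f\|$. For $1\le p<\infty$ let $\B_p$ be the Schatten ideal of
$L^2(\R^n)$, with norm $\|\cdot\|_p$. By $\B_\infty$ we mean the space of
\emph{all} bounded operators, with the operator norm. The phase space
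$\Ph=\R^n\times\R^n$ carries Lebesgue measure.

For $\tau\in\R$ and $a\in\mathcal S'(\Ph)$, let
$\Op_\tau(a):\mathcal S(\R^n)\to\mathcal S'(\R^n)$ have the distribution
kernel
\begin{equation}\label{kernel}
K(x,y)=(2\pi)^{-n}\int e^{i(x-y)\cdot\xi}\,
a\big((1-\tau)x+\tau y,\xi\big)\,d\xi .
\end{equation}
This is the operator $a_X^\tau(Q,P)$ of \cite{A1}, written in an orthonormal
basis of $X$, and $\Op_0(a)=a(x,D)$. We write $\Op_\tau(a)\in\B_p$ if it
extends to an element of $\B_p$. For $u,v\in\mathcal S(\R^n)$, a change of
variables gives
\begin{equation}\label{weak}
(v,\Op_\tau(a)u)=\int_\Ph a(z)\,w(z)\,dz,
\end{equation}
where $w$ is the Schwartz function
\[
w(x,\xi)=(2\pi)^{-n}\int e^{iy\cdot\xi}\,
\overline{v(x+\tau y)}\,u\big(x-(1-\tau)y\big)\,dy .
\]
Every symbol below lies in some $L^p(\Ph)$, so that \eqref{weak} is an
ordinary integral.

For $z=(x_0,\xi_0)$ let $\W(z)$ be the unitary operator
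$\W(z)f(y)=e^{iy\cdot\xi_0}f(y-x_0)$. Conjugation by $\W(z)$ turns a kernel
$K(x,y)$ into $e^{i(x-y)\cdot\xi_0}K(x-x_0,y-x_0)$. Hence
\begin{equation}\label{cov}
\W(z)\Op_\tau(a)\W(z)^*=\Op_\tau\big(a(\cdot-z)\big).
\end{equation}
Plancherel's theorem in $\xi_0$, followed by integration in $x_0$, gives
\begin{equation}\label{moyal}
\int_\Ph|(u,\W(z)f)|^2\,dz=(2\pi)^n\|u\|^2\|f\|^2,
\qquad u,f\in L^2(\R^n).
\end{equation}

\section{Kato's identity and operator calculus}

The next lemma goes back to Kato \cite{Kato} for $p=\infty$. For general $p$,
part (a) is a case of Werner's Young inequality \cite{Werner}. The argument
below is a condensed form of the direct proof in \cite[Section 4]{A1}.

\begin{lemma}[Kato, Werner]\label{average}
Let $1\le p\le\infty$, $b\in L^p(\Ph)$ and $G\in\B_1$, and put
$G_z=\W(z)G\W(z)^*$.

{\rm(a)} The weak integral $b\{G\}=\int_\Ph b(z)G_z\,dz$ exists, belongs to
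$\B_p$, and
\[
\|b\{G\}\|_p\le(2\pi)^{n(1-1/p)}\|b\|_{L^p}\|G\|_1 .
\]

{\rm(b)} If $G=\Op_\tau(g)$ with $g\in L^1(\Ph)$, then
$\Op_\tau(b*g)=b\{G\}$.
\end{lemma}

\begin{proof}
(a) We may assume that $\|G\|_1=1$. Then $G=\sum_l\lambda_l|e_l)(f_l|$ with
unit vectors $e_l,f_l$ and numbers $\lambda_l\ge0$ of sum $1$. For any two
orthonormal systems $\{u_j\}$, $\{v_j\}$ we have
\[
k_j(z):=|(v_j,G_zu_j)|\le\frac12\sum_l\lambda_l
\Big(|(v_j,\W(z)e_l)|^2+|(u_j,\W(z)f_l)|^2\Big).
\]
Thus $\int k_j\le(2\pi)^n$ by \eqref{moyal}, and $\sum_jk_j\le1$ by Bessel's
inequality. The first bound settles the case $p=\infty$. For $p<\infty$,
H\"older's inequality gives
\begin{equation}\label{holder}
\sum_j\Big(\int|b|\,k_j\Big)^p
\le(2\pi)^{n(p-1)}\sum_j\int|b|^pk_j
\le(2\pi)^{n(p-1)}\|b\|_{L^p}^p .
\end{equation}
Taking systems with one element, we see that $b\{G\}$ exists and has operator
norm at most $(2\pi)^n\|b\|_{L^p}$. If $b\in L^1\cap L^p$, it is a norm
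convergent integral of compact operators, so by density it is compact for
every $b\in L^p$. It remains to apply \eqref{holder} to the singular vectors
of $b\{G\}$.

(b) Let $u,v,w$ be as in \eqref{weak}. Since $|b|*|g|\in L^p$, Fubini's
theorem applies, and by \eqref{cov}
\[
\int(b*g)\,w=\int b(z)\Big(\int g(\cdot-z)\,w\Big)dz
=\int b(z)\,(v,G_zu)\,dz.\qedhere
\]
\end{proof}

\section{Some Gaussian symbols}

For $r>0$ let $h_r(x)=(4\pi r)^{-1/2}e^{-x^2/(4r)}$, $x\in\R$, so that
$\int e^{-ix\eta}h_r(x)\,dx=e^{-r\eta^2}$.

\begin{lemma}\label{gauss}
Let $n=1$. Then $(\tau,r,s)\mapsto\Op_\tau(h_r\otimes h_s)$ is a continuous
map from $\R\times(0,\infty)^2$ to $\B_1$, and \eqref{key} holds.
\end{lemma}

\begin{proof}
By \eqref{kernel}, the kernel of this operator is
\[
\frac1{2\pi}\,h_r\big((1-\tau)x+\tau y\big)\,e^{-s(x-y)^2}
=c\,e^{-Ax^2}e^{2Bxy}e^{-Cy^2},
\]
where $c=(2\pi)^{-1}(4\pi r)^{-1/2}$ and
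\[
A=s+\frac{(1-\tau)^2}{4r},\qquad
B=s-\frac{\tau(1-\tau)}{4r},\qquad
C=s+\frac{\tau^2}{4r}.
\]
Put $E=\sqrt{AC}$. Then $E^2-B^2=s/(4r)$, and in particular $E>|B|$.
Expanding $e^{2Bxy}$ leads to the series of operators
\begin{equation}\label{series}
c\sum_{m=0}^\infty\frac{(2B)^m}{m!}\,|f_{m,A})(f_{m,C}|,
\qquad f_{m,A}(x)=x^me^{-Ax^2}.
\end{equation}
By scaling, $\|f_{m,A}\|=A^{-(2m+1)/4}\|f_{m,1}\|$, whence
$\|f_{m,A}\|\,\|f_{m,C}\|=\|f_{m,E}\|^2$. The trace norms of the terms of
\eqref{series} therefore add up to
\begin{equation}\label{sum}
c\int_\R\sum_{m=0}^\infty\frac{(2|B|x^2)^m}{m!}\,e^{-2Ex^2}\,dx
=c\,\sqrt{\frac{\pi}{2(E-|B|)}}\,.
\end{equation}
So \eqref{series} converges in $\B_1$. Its sum is $\Op_\tau(h_r\otimes h_s)$,
because the kernels converge both in $L^2(\R^2)$ and pointwise. Since
$2E(E-|B|)\ge E^2-B^2=s/(4r)$, the number \eqref{sum} is at most
\[
c\,\sqrt{\frac{4\pi rE}{s}}
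=\frac1{2\pi}\Big(\frac Cs\Big)^{1/4}\Big(\frac As\Big)^{1/4},
\]
which is \eqref{key}. Finally, each term of \eqref{series} is a continuous
$\B_1$-valued function of $(\tau,r,s)$, and the sum \eqref{sum} of the norms
is continuous. By Dini's theorem the series converges locally uniformly.
\end{proof}

Now let $n$ be arbitrary. We divide the $2n$ coordinates $z_1,\dots,z_{2n}$
of $\Ph$, in any way, into groups $I_1,\dots,I_N$ with $d_1,\dots,d_N$
elements. Let $\triangle_j$ be the Laplacian in the variables of the group
$I_j$. For $\bt,\rho\in(0,\infty)^N$ we put
\[
L_\bt=\prod_{j=1}^N(1-\triangle_j)^{t_j},\qquad
H_\rho(z)=\prod_{j=1}^N\prod_{i\in I_j}h_{\rho_j}(z_i),
\]
and
\begin{equation}\label{bessel}
g_\bt=\int_{(0,\infty)^N}H_\rho\,d\mu_\bt(\rho),\qquad
d\mu_\bt(\rho)=\prod_{j=1}^N
\frac{\rho_j^{t_j-1}e^{-\rho_j}}{\Gamma(t_j)}\,d\rho_j .
\end{equation}
This is the usual formula for Bessel kernels \cite[Chapter V, \S3]{Stein}.
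As $\mu_\bt$ is a probability measure and $\|H_\rho\|_{L^1}=1$, we have
$g_\bt\in L^1(\Ph)$. The identity
\[
\frac1{\Gamma(t)}\int_0^\infty e^{-r|\eta|^2}r^{t-1}e^{-r}\,dr
=(1+|\eta|^2)^{-t}
\]
shows that the Fourier transform of $g_\bt$ is the multiplier of the
automorphism $L_\bt^{-1}$ of $\mathcal S'(\Ph)$. Hence
\begin{equation}\label{inverse}
L_\bt^{-1}b=b*g_\bt,\qquad b\in L^p(\Ph),\quad1\le p\le\infty .
\end{equation}
From now on $M$ denotes various constants which do not depend on $a$, $p$
or $\tau$.

\begin{corollary}[Cordes' lemma]\label{cordes}
{\rm(a)} If $t_j>d_j/4$ for all $j$, then $\Op_0(g_\bt)\in\B_1$.

{\rm(b)} If $t_j>d_j/2$ for all $j$, then $\tau\mapsto\Op_\tau(g_\bt)$ is a
continuous map from $\R$ to $\B_1$, and
$\|\Op_\tau(g_\bt)\|_1\le M(1+|\tau|)^n$.
\end{corollary}

\begin{proof}
By \eqref{kernel}, $\Op_\tau(H_\rho)$ is the tensor product of $n$ operators
as in Lemma \ref{gauss}, one for each pair $(x_i,\xi_i)$. The trace norm is
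multiplicative on tensor products, so $\Op_\tau(H_\rho)$ is a continuous
$\B_1$-valued function of $(\tau,\rho)$. Each of the two brackets in
\eqref{key} is at most $(1+|\tau|)^2(1+1/r)(1+1/s)$, and the first equals $1$
if $\tau=0$. Therefore
\[
\|\Op_\tau(H_\rho)\|_1\le(1+|\tau|)^n\prod_{j=1}^N(1+1/\rho_j)^{\kappa d_j},
\]
with $\kappa=1/2$ for all $\tau$, and with $\kappa=1/4$ for $\tau=0$. The
product is $\mu_\bt$-integrable when $t_j>\kappa d_j$ for all $j$. Then
$\int\Op_\tau(H_\rho)\,d\mu_\bt(\rho)$ converges in $\B_1$, with norm at most
$M(1+|\tau|)^n$. It equals $\Op_\tau(g_\bt)$ by \eqref{weak}, \eqref{bessel}
and Fubini's theorem. The continuity in (b) follows by dominated convergence.
\end{proof}

\section{Schatten-class properties}

We keep the groups $I_1,\dots,I_N$ fixed and come to the main theorem.

\begin{theorem}[Arsu]\label{main}
Let $1\le p\le\infty$ and $a\in\mathcal S'(\Ph)$, and suppose that
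$b=L_\bt a\in L^p(\Ph)$.

{\rm(a)} If $t_j>d_j/4$ for all $j$, then $\Op_0(a)\in\B_p$ and
\[
\|\Op_0(a)\|_p\le M\|b\|_{L^p}.
\]

{\rm(b)} If $t_j>d_j/2$ for all $j$, then $\tau\mapsto\Op_\tau(a)$ is a
continuous map from $\R$ to $\B_p$, and
\[
\|\Op_\tau(a)\|_p\le M(1+|\tau|)^n\|b\|_{L^p},\qquad\tau\in\R .
\]
\end{theorem}

\begin{proof}
By \eqref{inverse}, $a=b*g_\bt$. For the values of $\tau$ in question,
Corollary \ref{cordes} and Lemma \ref{average}(b) give
\[
\Op_\tau(a)=b\{\Op_\tau(g_\bt)\}.
\]
By Lemma \ref{average}(a), $G\mapsto b\{G\}$ is a linear map from $\B_1$ to
$\B_p$ of norm at most $(2\pi)^n\|b\|_{L^p}$, and it does not depend on
$\tau$. The bounds and the continuity thus follow from those in Corollary
\ref{cordes}.
\end{proof}

To recover the formulation of \cite{A1}, let $X=X_1\oplus\dots\oplus X_k$ be
an orthogonal decomposition of a euclidean space. Choose an orthonormal basis
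in each $X_j$ and the dual basis in $X_j^*$, and take as groups the
coordinates of $X_1,\dots,X_k,X_1^*,\dots,X_k^*$. Theorem \ref{main} then
gives both parts of \cite[Theorem 6.1]{A1} for $p<\infty$, and of
\cite[Theorem 6.2]{A1} for $p=\infty$. The exponents in part (b) are denoted
there by $2t_j$ and $2s_j$.

We turn to ordinary derivatives. Write a multi-index as
$\alpha=(\alpha_1,\dots,\alpha_N)$, with $\alpha_j\in\mathbb N^{d_j}$
corresponding to the group $I_j$. For positive integers $m_1,\dots,m_N$ put
\[
|a|_{p,\bfm}=\max\big\{\|\partial^\alpha a\|_{L^p}:
|\alpha_j|\le m_j\text{ for all }j\big\}.
\]

\begin{theorem}\label{integer}
Let $1\le p\le\infty$ and $|a|_{p,\bfm}<\infty$.

{\rm(a)} If $m_j=[d_j/2]+1$ for all $j$, then $\Op_0(a)\in\B_p$ and
$\|\Op_0(a)\|_p\le M|a|_{p,\bfm}$.

{\rm(b)} If $m_j=d_j+1$ for all $j$, then $\tau\mapsto\Op_\tau(a)$ is a
continuous map from $\R$ to $\B_p$, and
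$\|\Op_\tau(a)\|_p\le M(1+|\tau|)^n|a|_{p,\bfm}$.
\end{theorem}

\begin{proof}
In either case we can choose $\bt$ as in the corresponding part of Theorem
\ref{main} with $t_j<m_j/2$ for all $j$. It suffices to show that
$\|L_\bt a\|_{L^p}\le M|a|_{p,\bfm}$. Let $\alpha$ run over the multi-indices
with $|\alpha_j|\le m_j$ for all $j$. By scaling,
$\|\partial^\alpha H_\rho\|_{L^1}$ is a constant multiple of
$\prod_j\rho_j^{-|\alpha_j|/2}$. This is $\mu_{\bfm-\bt}$-integrable because
$m_j-t_j>|\alpha_j|/2$, so $\partial^\alpha g_{\bfm-\bt}\in L^1$. The
multinomial formula gives $L_\bfm=\sum_\alpha c_\alpha\partial^{2\alpha}$
with constant coefficients, and by \eqref{inverse}
\[
L_\bt a=\sum_\alpha c_\alpha\,\partial^\alpha L_{\bfm-\bt}^{-1}\partial^\alpha a
=\sum_\alpha c_\alpha\,(\partial^\alpha a)*(\partial^\alpha g_{\bfm-\bt}).
\]
Young's inequality finishes the proof.
\end{proof}

Since $d+1\le2([d/2]+1)$, this contains \cite[Theorems 6.4 and 6.5]{A1}. With
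the two groups $x$ and $\xi$, part (a) is the statement recalled at the
beginning of the introduction.

Finally, let $H_p^s(\Ph)$ be the Sobolev space with norm
$\|(1-\triangle)^{s/2}a\|_{L^p}$. The following contains
\cite[Theorems 6.7 and 6.8]{A1}.

\begin{corollary}
Let $1\le p\le\infty$ and $a\in H_p^s(\Ph)$.

{\rm(a)} If $s>n$, then $\Op_0(a)\in\B_p$ and
$\|\Op_0(a)\|_p\le M\|a\|_{H_p^s}$.

{\rm(b)} If $s>2n$, then $\tau\mapsto\Op_\tau(a)$ is a continuous map from
$\R$ to $\B_p$, and $\|\Op_\tau(a)\|_p\le M(1+|\tau|)^n\|a\|_{H_p^s}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $N=1$, $d_1=2n$ and $t_1=s/2$.
\end{proof}

\end{document}
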